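# The covering number of $U_3(q)$: the exact value for even $q$ and a gap for odd $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the covering number of $U_3(q)=PSU_3(q)$ for every even $q\ge 8$, and show that a minimum cover by maximal subgroups is unique up to conjugacy. For odd $q\geq 7$ we improve both known bounds, and we show that the term of order $q^4$ is strictly larger than in the even case. This also gives a negative answer to a question of Loucks and Timmons on polarity graphs.

## 1. Introduction

The covering number $\sigma(G)$ of a finite noncyclic group $G$ is the least number of proper subgroups whose union is $G$. Throughout, $q\ge7$ is a power of a prime $p$, $G=U_3(q)$, and
$$s_q=q^3(q+1)^2(q-1)/3 .$$
Let $X$ be the set of nonabsolute points of the unitary polarity of $PG(2,q^2)$. A *triangle* is a set of three pairwise orthogonal points of $X$. Let $\alpha(q)$ be the largest size of a triangle-free subset of $X$.

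### Previous results

The best bounds on $\sigma(G)$ that I know of are due to Epstein [E]:
$$k(q)\le \sigma(G)-s_q\le q^4+q^2+1-m(q).$$
Here $k(q)=1$ if $p=3$ and $k(q)=q^3+1$ otherwise, and
$$m(q)=\begin{cases}q^4/2,&p=2,\\ q^3+2q^2-2q-1,&p=3,\\ kq^4/p,&p=3k\pm1\ge5.\end{cases}$$
These bounds leave the order of magnitude of $\sigma(G)-s_q$ open. Exact values were known only for $q\le5$; see [GKS, E].

The function $m(q)$ comes from Mattheus and Pavese [MP], who proved
$$m(q)\le\alpha(q)\le (q^4+q)/2 .$$
Loucks and Timmons [LT, Question 1.4] asked whether every polarity graph of a plane of order $Q$ has a triangle-free induced subgraph on $Q^2/2-o(Q^2)$ vertices.

### New results

**Theorem A.** Let $q\ge8$ be even. Then $\alpha(q)=q^4/2$ and
$$\sigma(U_3(q))=\frac{q^3(q+1)^2(q-1)}3+\frac{q^4}2+q^2+1 .$$
The largest triangle-free sets form one $G$-orbit. All minimum covers of $G$ by maximal subgroups are conjugate.

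For example, $\sigma(U_3(8))=98881$. The formula also gives the known value $\sigma(U_3(4))=1745$.

**Theorem B.** Let $q\ge7$ be odd. Put $\mu=\frac{p+1}{3p}$ if $p\equiv2\pmod 3$, and $\mu=\frac13$ otherwise. Then
$$\frac{q^4-q}2+q^2+1\le\sigma(U_3(q))-s_q\le q^4+1-\mu(q^4-q^2).$$
Moreover, with absolute implied constants,
$$\alpha(q)\le\tfrac{31}{63}q^4+O(q^{15/4})\qquad\text{and}\qquad \sigma(U_3(q))-s_q\ge\tfrac{32}{63}q^4-O(q^{15/4}).$$

Both bounds in the first display improve those of [E] for every odd $q\ge7$. In particular, $\sigma(G)-s_q$ always has order $q^4$. Since $31/63<1/2$ and there are only $q^3+1$ absolute points, the question of Loucks and Timmons has a negative answer.

I do not obtain a closed formula for odd $q$. The problem does, however, reduce exactly to geometry. For $S\subseteq X$, let $e(S)$ be the number of tangent lines disjoint from $S$. Put $\alpha^*(q)=\alpha(q)$ if $p\ne3$. If $p=3$, let $\alpha^*(q)$ be the maximum of $|S|+e(S)$ over triangle-free sets $S$.

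**Theorem C.** For all $q\ge7$, $\ \sigma(U_3(q))=s_q+q^4+q^2+1-\alpha^*(q)$.

The same values and bounds hold for $SU_3(q)$, since $\sigma(SU_3(q))=\sigma(U_3(q))$ by [E, Theorem 3].

## 2. Notation and two counting lemmas

Let $F=\mathbb F_q$, $K=\mathbb F_{q^2}$, $\bar z=z^q$ and $N(z)=z\bar z$. The Hermitian form $\langle\,,\rangle$ on $K^3$ is linear in its first variable. Put
$$n=|X|=q^4-q^3+q^2,\qquad r=q(q-1)/2 .$$

We use the following standard facts.

- There are $q^3+1$ absolute points. If $u$ is absolute, the *tangent* $u^\perp$ consists of $u$ and $q^2$ points of $X$. Every other line has $q+1$ absolute points.
- Two orthogonal points of $X$ lie in a unique triangle, and each point of $X$ lies in $r$ triangles.
- $G$ is transitive on $X$, and $PGU_3(q)$ is transitive on ordered triangles.

For a self-adjoint operator $A$, define $\phi_A:X\to F$ by $\phi_A([x])=\langle Ax,x\rangle/\langle x,x\rangle$. Computing the trace in an orthogonal basis gives
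$$\sum_{P\in\Delta}\phi_A(P)=\operatorname{tr}A\quad\text{for every triangle }\Delta. \tag{1}$$
For a vector $v$, write $\phi_v([x])=N(\langle x,v\rangle)/\langle x,x\rangle$. This is the case $A=\langle\cdot,v\rangle v$, whose trace is $\langle v,v\rangle$.

For $S\subseteq X$, let $\partial S$ be the set of triangles meeting $S$ in an odd number of points. The map $\partial$ is additive with respect to symmetric difference.

Let $M$ be the $0/1$ orthogonality matrix on all $q^4+q^2+1$ points of the plane. Then $M\mathbf 1=(q^2+1)\mathbf 1$ and $M^2=q^2I+J$, so the eigenvalues of $M$ on $\mathbf 1^\perp$ are $\pm q$. If $t_i$ triangles meet $S$ in exactly $i$ points, then
$$r|S|-1_S^TM1_S=\sum_i\bigl(i-i(i-1)\bigr)t_i=t_1-3t_3. \tag{2}$$

**Lemma 1.** If $E\subseteq X$ and $|E|\le(q^4-q)/4$, then $|\partial E|\ge |E|\,q(q-5)/4$.

*Proof.* The eigenvalues of $M$ give
$$1_E^TM1_E\le|E|\Bigl(q+\frac{|E|}{q^2+q+1}\Bigr)\le|E|(q+r/2).$$
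Now apply (2). ∎

The next lemma refines the eigenvalue argument of [LT, MP].

**Lemma 2.** Let $S$ be triangle-free, and put $t=|\partial S|$ and $\delta=(q^4+q)/2-|S|$.

1. $t\le\delta|S|/(q^2-q+1)$, and $\delta\ge0$.
2. If $|S|\ge q^4/2$, then $t<q^3/4$.
3. $e(S)\le\delta$.

*Proof.* Let $c=q(q+1)/2$, and consider the integer vector $w=(M+qI)1_S-c\mathbf 1$. By (2), $1_S^TM1_S=r|S|-t$. Expanding with $M^2=q^2I+J$ gives
$$\mathbf 1^Tw=-\delta(q^2+q+1),\qquad \|w\|^2+2qt=\delta(q^3+q^2+\delta). \tag{3}$$

By Cauchy–Schwarz, $\|w\|^2\ge\delta^2+2q\delta^2/(q^2-q+1)$. Substituting in (3) proves part 1.

Since $w$ is integral, $\|w\|^2\ge\delta(q^2+q+1)$. If $\delta\le q/2$, then (3) gives $2qt\le\delta(q^3-q-1+\delta)<q^4/2$. This proves part 2.

If the tangent $u^\perp$ misses $S$, then $w(u)=-c$. Suppose $e(S)>\delta$. Then $\delta\le q^3$, so
$$e(S)c^2\le\|w\|^2\le e(S)(2q^3+q^2).$$
This says $(q+1)^2\le4(2q+1)$, which is false for $q\ge7$. ∎

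## 3. Proof of Theorem C

Let $d=\gcd(3,q+1)$. By Mitchell [M] and Hartley [H], every maximal subgroup of $G$ has one of the following types (see [E, Theorems 4 and 5]).

1. The stabilizer $G_u$ of an absolute point.
2. The stabilizer $G_P$ of a point $P\in X$.
3. The stabilizer $G_\Delta$ of a triangle, of order $6(q+1)^2/d$.
4. The stabilizer of an imaginary triangle (one with vertices over $\mathbb F_{q^6}$), of order $3(q^2-q+1)/d$.
5. For odd $q$, the stabilizer $PGL_2(q)$ of a conic.
6. $PSU_3(q_0)$ or $PGU_3(q_0)$, where $q=q_0^k$ with $k\ge3$ odd.
7. For odd $q$, a subgroup of $3^2{:}SL_2(3)$, or $L_3(2)$, or $A_6$, or (only if $p=5$) $A_6.2$ or $A_7$.

We use three facts from [E, Theorems 8, 11, 12 and Lemma 13].

- An element that fixes a point of $X$ but no absolute point fixes the three vertices of a triangle.
- There are $s_q$ subgroups of type 4, and they cover all elements with no fixed point.
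- Each subgroup of type 4 contains an element that lies in no other maximal subgroup.

We also recall the structure of $G_u$. It has a normal Sylow $p$-subgroup $U_u$ of order $q^3$. The centre $Z_u$ of $U_u$ consists of the $q$ elations in $G$ with centre $u$ and axis $u^\perp$. The elements of $U_u\setminus Z_u$ are called *regular unipotent*. They fix only the point $u$, have order $p$ (order $4$ if $p=2$), and are all conjugate in $PGU_3(q)$.

The group $G_u$ acts on $u^\perp\cap X\cong K$ by affine maps, and only regular unipotent elements act as nontrivial translations. So every other element of $G_u$ fixes a point of $u^\perp\cap X$.

**Upper bound.** Let $S$ be triangle-free. As in [E], the subgroups of types 1 and 4, together with the $G_P$ for $P\in X\setminus S$, cover $G$.

Suppose $p=3$, so that $G=PGU_3(q)$. A subgroup of type 4 contains an element of order 3 that cyclically permutes three noncollinear points. This element is not an elation, so it is regular unipotent. Hence the subgroups of type 4 cover all regular unipotent elements. We may therefore omit every $G_u$ for which $u^\perp\cap S=\emptyset$. This proves the upper bound in all cases.

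**Lower bound.** Let $\mathcal C$ be a cover by maximal subgroups. It contains all $s_q$ subgroups of type 4.

No subgroup of type 4, 6 or 7 has an element of order $q+1$. For type 4, the gcd of $q+1$ and the group order is at most 3. In type 6, elements of order prime to $p$ have order less than $q_0^2$. In type 7, element orders are at most 7, or at most 10 when $p=5$, in which case $q\ge25$.

Given a triangle $\Delta$, use it as the coordinate triangle and put
$$y_\Delta=\operatorname{diag}(\zeta,-1,-\zeta^{-1}),$$
where $\zeta\in K$ has order $q+1$. Up to inversion, the ratios of the eigenvalues are $-\zeta,\zeta,-\zeta^2$, and none of these is $\pm1$. So $y_\Delta$ has order $q+1$ in $G$ and fixes only the vertices of $\Delta$.

It stabilizes no other triangle: inducing a 3-cycle would force order 3, and inducing a transposition would force an eigenvalue ratio $-1$. A matrix of determinant 1 that preserves a conic has eigenvalues $c,c\nu,c\nu^{-1}$ with $c^3=1$. For odd $q$, no eigenvalue of $y_\Delta$ is a cube root of unity. Hence the only maximal subgroups containing $y_\Delta$ are $G_\Delta$ and the three vertex stabilizers.

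Delete from $X$ every $P$ with $G_P\in\mathcal C$, and one chosen vertex of every $\Delta$ with $G_\Delta\in\mathcal C$. The remaining set $S$ is triangle-free, and $\mathcal C$ has at least $n-|S|$ members of types 2 and 3. Suppose that exactly $j$ subgroups of type 1 are missing from $\mathcal C$.

*Case $p\ne3$.* Subgroups of types 2, 3 and 4 contain no regular unipotent elements. So $j(q^3-q)$ such elements must be covered by subgroups of types 5–7. Each of these subgroups contains fewer than $q^3-q$ nontrivial $p$-elements:

- type 5 has order $q^3-q$;
- type 6 has $q_0^6\le q^2$ elements of $p$-power order;
- type 7 has order less than $q^3-q$, except for $A_6$ when $q=7$, and $7\nmid|A_6|$.

Thus $\mathcal C$ has at least $q^3+1$ members of types 1, 5, 6 and 7, with equality only if all of them have type 1. Therefore $|\mathcal C|\ge s_q+q^3+1+n-\alpha(q)$.

*Case $p=3$.* Suppose $G_u\notin\mathcal C$, and let $R\in u^\perp\cap X$. A homology of order $q+1$ with centre $R$ commutes with $Z_u$. Its product with a nontrivial element of $Z_u$ has order $3(q+1)$ and fixes only $u$ and $R$.

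This product lies in no subgroup of types 3–7. Indeed, element orders in type 3 divide $3$ or $2(q+1)$, those in type 5 are at most $q+1$, and the other types were excluded above. Hence $G_R\in\mathcal C$. It follows that $e(S)\ge j$, and
$$|\mathcal C|\ge s_q+q^3+1-e(S)+n-|S|\ge s_q+q^4+q^2+1-\alpha^*(q).\qquad∎$$

## 4. Even $q$

In this section $q\ge8$ is even, and $\operatorname{Tr}:F\to\mathbb F_2$ is the absolute trace. By Lemma 2, a large triangle-free set $S$ has small $\partial S$. We classify the sets with $\partial S=\emptyset$, and then show that every set with small $\partial S$ is close to one of them.

### 4.1 Coordinates

Given an absolute point $u$, choose coordinates in which
$$\langle x,y\rangle=x_0\bar y_2+x_1\bar y_1+x_2\bar y_0,\qquad u=[1,0,0].$$
The points of $X$ on $u^\perp$ are $R(z)=[\bar z,1,0]$. The other points of $X$ are
$$P(w,z)=[w,z,1]\quad\text{with}\quad h:=w+\bar w+N(z)\in F^*.$$
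Put $\lambda=1/h$. This is the value of $\phi_{(1,0,0)}$ at $P(w,z)$.

The group $Z_u=\{\tau_t:t\in F\}$ acts by $\tau_tP(w,z)=P(w+t,z)$. We call its orbits on $X\setminus u^\perp$ the *$u$-orbits*. Each has $q$ points and lies on a line through $u$. They are indexed by the pairs $(z,\lambda)\in K\times F^*$.

We need two families of triangles.

**(T1)** For $P=P(w,z)$, the set $\{P,\tau_hP,R(z)\}$ is a triangle.

Indeed, the inner product of the displayed representatives of $\tau_tP$ and $P$ is $h+t$, and both points are orthogonal to $R(z)$.

**(T2)** Let $\lambda_1,\lambda_2,\lambda_3\in F^*$ have sum 0. Let $z,c\in K$ with $N(c)=1/(\lambda_1\lambda_2\lambda_3)$. Then some triangle has its vertices in the three $u$-orbits $(z+\lambda_ic,\lambda_i)$.

To see this, put $z_i=z+\lambda_ic$. Choose $P_1=P(w_1,z_1)$ with $h=1/\lambda_1$, and put $P_j=P(\bar w_1+\bar z_1z_j,z_j)$ for $j=2,3$. Then $P_j\perp P_1$, and the value of $h$ at $P_j$ is $1/\lambda_1+N(z_1+z_j)=1/\lambda_j$. The inner product of $P_2$ and $P_3$ is $1/\lambda_1+(z_1+z_2)(\bar z_1+\bar z_3)=0$.

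### 4.2 A finite analogue of Gleason's theorem

Following Gleason [Gl], call $g:X\to\mathbb F_2$ a *frame function* if it has the same sum on every triangle. By (1), the functions $\operatorname{Tr}\circ\phi_A$ are frame functions. We call them *standard*. They form a vector space containing the constants.

**Proposition 3.** Every frame function is standard.

*Proof.* Fix $u$ and coordinates as above, and write $Z=Z_u$. For $a,c\in F$ and $b\in K$, put
$$H_{a,b,c}(z)=aN(z)+bz+\bar b\bar z+c .$$
The function $z\mapsto\operatorname{Tr}H_{a,b,c}(z)$, even up to an additive constant, determines $a$ and $b$. This follows by taking second and then first differences. Since $q\ge4$, it follows that the function
$$(z,\lambda)\mapsto\operatorname{Tr}\bigl(\lambda H_{a,b,c}(z)\bigr)+\kappa\qquad(\kappa\in\mathbb F_2) \tag{4}$$
determines all of $a,b,c,\kappa$. It is the restriction of a standard function whose value on $u^\perp\cap X$ is $\operatorname{Tr}(a)+\kappa$.

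*Step 1: every $Z$-invariant frame function $g$ is one of these standard functions.*

A frame function that vanishes off $u^\perp$ has triangle sum 0 by (T2), and so vanishes everywhere by (T1). It therefore suffices to show that $g$ has the form (4) off $u^\perp$.

Write $g_\lambda(z)$ for the value of $g$ on the orbit $(z,\lambda)$. Regard each $g_\lambda$ as a polynomial function on the $\mathbb F_2$-space $K$. We induct on the largest degree $D$ of these functions.

If all $g_\lambda$ are constant, add a constant to $g$ to make its triangle sum 0. By (T2), the map $\lambda\mapsto g_\lambda$, extended by $0\mapsto0$, is additive. So it equals $\operatorname{Tr}(c\lambda)$ for some $c$.

Now let $D\ge1$. Let $G_\lambda(y_1,\dots,y_D)$ be the $D$-fold difference of $g_\lambda$ in the directions $y_1,\dots,y_D$. It is multi-additive and symmetric, and it vanishes when two arguments coincide.

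Fix $y'=(y_2,\dots,y_D)$, and take differences in these directions in the relation given by (T2). We find that
$$\sum_{i=1}^3G_{\lambda_i}(z+\lambda_ic,\,y')$$
is independent of $z\in K$ and of $c$ on the circle $N(c)=1/(\lambda_1\lambda_2\lambda_3)$.

The differences of points of this circle span $K$ additively. Indeed, their span is nonzero and stable under the $(q+1)$st roots of unity, which generate $K$ as a ring. Therefore
$$\sum_iG_{\lambda_i}=0,\qquad \sum_iG_{\lambda_i}(\lambda_iy,y')=0\quad(y\in K).$$
Eliminating $G_{\lambda_3}$ gives $G_{\lambda_1}(\lambda_2y,y')=G_{\lambda_2}(\lambda_1y,y')$. In particular,
$$G_\lambda(y,y')=G_1(\lambda y,y')\quad\text{for all }\lambda\in F^*.$$

Hence $G_\lambda=\operatorname{Tr}(\lambda\Gamma)$ for a unique map $\Gamma:K^D\to F$. This map is nonzero, symmetric, alternating and $F$-linear in the first variable, so it is $F$-multilinear. Since $\dim_FK=2$, there are two possibilities:

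- $D=2$ and $\Gamma=a(y_1\bar y_2+\bar y_1y_2)$;
- $D=1$ and $\Gamma=by_1+\bar b\bar y_1$.

Subtracting the standard function given by $H_{a,0,0}$ or $H_{0,b,0}$ lowers $D$. This completes Step 1.

*Step 2.* Put $D_tg=g+g\circ\tau_t$. Suppose $g$ is a frame function for which every $D_tg$ is $Z$-invariant. We claim that for some $a,b,c$,
$$D_tg=\operatorname{Tr}\bigl(\lambda t\,H_{a,b,c+at}(z)+at\bigr)\quad\text{off }u^\perp,\text{ for all }t\in F. \tag{5}$$

By Step 1, $D_tg$ has the form (4), with coefficients $a_t,b_t,c_t,\kappa_t$. These are additive in $t$, because $D_{s+t}g=D_sg+(D_tg)\circ\tau_s=D_sg+D_tg$. Since $D_tg$ vanishes on $u^\perp$, we have $\kappa_t=\operatorname{Tr}a_t$.

By (T1), for $t\neq0$ the value of $D_tg$ on the orbit $(z,1/t)$ does not depend on $t$. Hence $a_t=at$ and $b_t=bt$ for some $a,b$. Also $\operatorname{Tr}(L(t)/t)$ is constant on $F^*$, where $L(t)=c_t+at^2$.

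The map $L$ is additive. Write $q=2^f$ and $L(t)=\sum_{j=0}^{f-1}l_jt^{2^j}$. Then
$$\operatorname{Tr}(L(t)/t)=\operatorname{Tr}l_0+\sum_{j=1}^{f-1}\sum_{i=0}^{f-1}l_j^{2^i}\,t^{2^i(2^j-1)} .$$
The exponents $2^i(2^j-1)$ are distinct and nonzero modulo $q-1$, since their binary expansions are distinct proper cyclic intervals of ones. By linear independence of the characters of $F^*$, we get $l_j=0$ for $j\ge1$. This proves (5), with $c=l_0$.

*Step 3.* Let $g$ be any frame function. Let $k\ge0$ be least such that all $(k+1)$-fold differences $D_{t_0}\cdots D_{t_k}g$ vanish. Such a $k$ exists because $Z$ is an elementary abelian 2-group.

Suppose $k\ge2$. Every nonzero $(k-1)$-fold difference $g'$ satisfies the hypothesis of Step 2. It also satisfies $D_sg'=0$ for some $s\ne0$, because $D_s^2=0$. Applying (5) to $g'$ with $t=s$ gives $a=b=c=0$, so $g'$ is $Z$-invariant. Then all $k$-fold differences of $g$ vanish, a contradiction.

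So $k\le1$, and $g$ itself satisfies (5). Choose $\gamma\in K$ with $\gamma+\bar\gamma=c$. The Hermitian form
$$aN(x_0)+b\bar x_0x_1+\bar bx_0\bar x_1+\gamma x_0\bar x_2+\bar\gamma\bar x_0x_2$$
gives a standard function with the same differences (5). This follows from $N(w+t)+N(w)=t^2+t(h+N(z))$. Subtracting it from $g$ leaves a $Z$-invariant frame function, which is standard by Step 1. ∎

For a nonzero isotropic vector $v$, let
$$S_v=\{P\in X:\operatorname{Tr}\phi_v(P)=1\}.$$
These are the sets constructed in [MP]. By (1), $S_v$ meets each triangle in 0 or 2 points, and §4.1 gives $|S_v|=q^4/2$. They form one $G$-orbit, because $SU_3(q)$ is transitive on nonzero isotropic vectors.

**Corollary 4.** If $\partial S=\emptyset$ and $|S|>(q^4-q^2)/2$, then $S=S_v$ for some nonzero isotropic $v$.

*Proof.* By Proposition 3, $1_S=\operatorname{Tr}\circ\phi_A$ with $\operatorname{Tr}(\operatorname{tr}A)=0$. Put $\psi=(-1)^{\operatorname{Tr}}$, and $d_a=\dim\ker(A-aI)$ for $a\in F$.

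For $c\in F^*$ we have $\sum_{z\in K}\psi(cN(z))=-q$. Diagonalizing the Hermitian form $\langle(A-aI)x,x\rangle$ therefore gives
$$\sum_{x\in K^3}\psi\bigl(\langle(A-aI)x,x\rangle\bigr)=-q^3(-q)^{d_a}.$$
Multiply by $\psi(a)/q$ and sum over $a\in F$. This restricts the sum on the left to vectors with $\langle x,x\rangle=1$, and each point of $X$ has $q+1$ such representatives. Using $\sum_a\psi(a)=0$, we obtain
$$\frac{n-2|S|}{q^2}=\sum_{a\in F}\psi(a)\,\frac{1-(-q)^{d_a}}{q+1}.$$

By hypothesis, the left side is less than $2-q$. The operator $A$ is not scalar, since $S\neq\emptyset,X$. If all $d_a\le1$, the right side is at least $-3$, which is impossible. So $A=aI+\langle\cdot,v\rangle v$ for some $a\in F$ and $v\ne0$.

If $v$ is not isotropic, the other eigenvalue is $a+\langle v,v\rangle=\operatorname{tr}A$. The right side is then $1\pm(q-1)\ge2-q$, again impossible. So $v$ is isotropic and $a=\operatorname{tr}A$. Hence $\operatorname{Tr}a=0$ and $S=S_v$. ∎

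### 4.3 Local correction

We correct a set one point at a time, as in the bit-flipping decoder for expander codes [SS]. We use the following numerical fact twice. For an integer $\omega\ge0$,
$$\omega\le\frac{q^2}{q-5}\quad\text{and}\quad\omega(r+1-\omega)\le\frac{q^3}4\qquad\Longrightarrow\qquad\omega\le\frac q2+1. \tag{6}$$
Otherwise $q/2+2\le\omega\le8q/3\le r-q/2-1$, and concavity gives
$$\omega(r+1-\omega)\ge\Bigl(\frac q2+2\Bigr)\Bigl(r-\frac q2-1\Bigr)=\frac{q^3}4+\frac{q^2-5q-4}2>\frac{q^3}4 .$$

Call an absolute point $u$ *generic* for a triangle $\Delta$ if it lies on no side of $\Delta$. Equivalently, no vertex of $\Delta$ lies on $u^\perp$. There are $q^3-3q-2$ such points. For generic $u$, the vertices of $\Delta$ lie on three different lines through $u$. So $Z_u\Delta$ consists of $q$ disjoint triangles, whose union is the union of three $u$-orbits.

**Lemma 5.**

1. Two distinct points of $X$ lie in a common $u$-orbit for at most $q+1$ points $u$. If they are not orthogonal, there is at most one such $u$.
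2. If $\Delta\ne\Delta'$ are triangles, at most three points $u$ generic for $\Delta$ satisfy $\Delta'\in Z_u\Delta$.
3. If $\Delta,\Delta'$ are disjoint triangles, at most one pair in $\Delta\times\Delta'$ is orthogonal.

*Proof.* 1. The point $u$ lies on the line joining the two points, which gives the first bound. By §4.1, the points have representatives $x,x'$ with
$$\langle x',x'\rangle=\langle x,x\rangle,\qquad\langle x',x\rangle\in F,\qquad u=[x+x'].$$
These conditions are unchanged by a common rescaling. If the points are not orthogonal and $x$ is fixed, the first two conditions determine $x'$ up to a scalar $c\in F$ with $c^2=1$. So $x'$ is unique, and hence so is $u$.

2. Put $\kappa([x],[y])=N(\langle x,y\rangle)/(\langle x,x\rangle\langle y,y\rangle)$. Let $\Delta=\{P_1,P_2,P_3\}$, and suppose the vertices of $\Delta'$ are $P_i'=\tau_tP_i$, with $u$ generic and $t\neq0$. Then
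$$\kappa(P_i,P_i')=1+t^2\lambda_i^2,\qquad\kappa(P_i,P_j')=t^2\lambda_i\lambda_j\quad(i\ne j).$$
By (1), $\sum_i\lambda_i=0$, so $\sum_i\kappa(P_i,P'_i)=1$. If instead we match the vertices after the transposition fixing $k$, the corresponding sum is $1+t^2\lambda_k^2\ne1$.

So no two bijections $\Delta\to\Delta'$ induced by such elations differ by a transposition, and there are at most three of them. Each bijection determines $u$ as the common point of the lines $P_iP_i'$.

3. Two distinct points are both orthogonal to exactly one point of the plane. Suppose $P\perp P'$ and $Q\perp Q'$ are different pairs in $\Delta\times\Delta'$. If $P=Q$, then $P$ is the third vertex of $\Delta'$. The case $P'=Q'$ is symmetric. Otherwise both $P$ and $Q'$ are orthogonal to $Q$ and $P'$, so $P=Q'$. Each case contradicts disjointness. ∎

**Proposition 6.** If $S\subseteq X$ and $0<|\partial S|<q^3/4$, then some point lies in more than $r/2$ members of $\partial S$.

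*Proof.* Call the members of $\partial S$ *bad*. Let $t$ be their number, and let $d(P)$ be the number of them containing $P$. Call a $u$-orbit *odd* if it meets $S$ in an odd number of points.

*Claim: every odd $u$-orbit $O$ satisfies $\sum_{P\in O}d(P)\ge r-q/2$.*

Fix $u$, and let $\omega$ be the number of odd $u$-orbits. By (T1), an odd orbit $O$ splits into $q/2$ pairs, each forming a triangle with the same point of $u^\perp$. Since $q/2$ is even, at least one of these triangles is bad. In particular $\omega\le t$.

The union $E$ of the odd $u$-orbits is the symmetric difference of the $q$ translates of $S$ under $Z_u$. So $|\partial E|\le qt$. Also $|E|=q\omega\le qt\le q^4/4-q$. Lemma 1 now gives $\omega\le q^2/(q-5)$.

Fix $P\in O$. The point $u$ is generic for $r-1$ of the triangles through $P$. Their other vertices lie on $P^\perp$, which does not contain $u$, so they lie in distinct $u$-orbits. Hence at least $r-\omega$ of these triangles meet no odd orbit except $O$.

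For each such triangle $\Delta$, the union of $Z_u\Delta$ meets $S$ in an odd number of points. So $Z_u\Delta$ contains a bad triangle. The sets $Z_u\Delta$ are distinct, since each has only one member through $P$.

Together with the bad triangle from (T1), this gives at least $r+1-\omega$ bad triangles that meet $O$ and no other odd $u$-orbit. Summing over $O$ gives $\omega(r+1-\omega)\le t$. By (6), $\omega\le q/2+1$, and the claim follows.

Now suppose that $d(P)\le r/2$ for all $P$, and fix a bad triangle $\Delta$. Call a generic point $u$ *clean* if $\Delta$ is the only bad member of $Z_u\Delta$. For clean $u$, one of the three $u$-orbits meeting $\Delta$ is odd. The claim then gives
$$\sum_{P\in\Delta}\ \sum_{P'\in Z_uP\setminus\{P\}}d(P')\ \ge\ m:=\frac r2-\frac q2=\frac{q(q-3)}4 .$$

For a bad triangle $\Delta'\ne\Delta$, define two numbers:

- $j(\Delta')$ is the number of generic $u$ with $\Delta'\in Z_u\Delta$;
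- $k(\Delta')$ is the number of triples $(u,P,P')$ with $u$ clean, $P\in\Delta$, $P'\in\Delta'$ and $P'\in Z_uP\setminus\{P\}$.

Counting the clean and the non-clean generic points separately gives
$$q^3-3q-2\le\sum_{\Delta'\ne\Delta\text{ bad}}\Bigl(j(\Delta')+\frac{k(\Delta')}m\Bigr). \tag{7}$$
We show that each summand is at most $19/5$.

Suppose $\Delta'$ shares a vertex $P_1$ with $\Delta$. Then $j=0$. In a triple counted by $k$, the point $P'$ is one of the other two vertices of $\Delta'$, so it lies on the side $P_1^\perp$ of $\Delta$. Since $u$ is generic, $P=P_1$. By Lemma 5(1), $k\le2(q+1)$, and so $k/m\le9/5$.

Suppose $\Delta'$ is disjoint from $\Delta$. By parts 1 and 3 of Lemma 5, there are at most $8+(q+1)$ triples $(u,P,P')$ as above, even if we allow all generic $u$. At least $3j$ of them have $u$ not clean. Since $j\le3$ and $m\ge3$,
$$j+\frac km\le j+\frac{q+9-3j}m\le3+\frac qm=3+\frac4{q-3}\le\frac{19}5 .$$

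Thus (7) gives $q^3-3q-2\le\frac{19}5(q^3/4-1)$, that is, $q^3\le60q-36$. This is false for $q\ge8$. ∎

### 4.4 Proof of Theorem A

Let $S$ be triangle-free with $|S|\ge q^4/2$. By Lemma 2, $t=|\partial S|<q^3/4$.

Adding or removing the point supplied by Proposition 6 strictly decreases the number of bad triangles. Repeating this, we reach a set $S'$ with $\partial S'=\emptyset$. The difference $E=S\triangle S'$ satisfies $|E|\le t$ and $|\partial E|=t$.

Lemma 1 gives $|E|\le q^2/(q-5)$. Each point of $E$ lies in at least $r+1-|E|$ triangles containing no other point of $E$, so $|E|(r+1-|E|)\le t$. By (6), $|E|\le q/2+1$. Corollary 4 now shows that $S'=S_v$ for some $v$.

Every $P\in X\setminus S_v$ is orthogonal to at least $q^2/2$ points of $S_v$. To check this, take $v=(1,0,0)$ and consider the $q/2$ values $\lambda$ of trace 1. A point $R(z)$ is orthogonal to $q$ points with each such value. A point $P(w,z)\notin S_v$ is orthogonal to $q+1$ points with each such value, by the computation in (T2).

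Since $S_v$ meets every triangle in 0 or 2 points, $P$ lies in at least $q^2/4$ triangles whose other two vertices are in $S_v$. If $P\in S$, each of these disjoint pairs of vertices must meet $E$. This is impossible, as $q^2/4>q/2+1$. Hence $S\subseteq S_v$, and so $S=S_v$.

Thus $\alpha(q)=q^4/2$, and the sets $S_v$ are the only largest triangle-free sets. Theorem C gives the value of $\sigma(G)$.

Finally, let $\mathcal C$ be a minimum cover by maximal subgroups. Equality holds throughout the lower bound in §3. So $\mathcal C$ contains all subgroups of types 1 and 4 and none of types 5–7. Moreover, the set $S$ constructed there is some $S_v$, however the vertices are chosen.

If $\mathcal C$ contained some $G_\Delta$, changing the chosen vertex of $\Delta$ would give two sets $S_v,S_{v'}$ that differ in exactly two points. This is impossible, because a two-point set has nonempty $\partial$. So $\mathcal C$ consists of the subgroups of types 1 and 4 and the $G_P$ with $P\in X\setminus S_v$. All such covers are conjugate. ∎

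## 5. Odd $q$

### 5.1 Larger triangle-free sets

The construction in [MP] takes unions of level sets of $\phi_v$ for an isotropic vector $v$. We use a unit vector instead.

**Proposition 7.** For odd $q$, $\ \alpha(q)\ge\mu(q^4-q^2)+q^2$.

*Proof.* Let $\langle v,v\rangle=1$. For $x\perp v$ we have $\phi_v([v+x])=1/(1+\langle x,x\rangle)$. Counting vectors of each length in $v^\perp$ shows that $\phi_v$ takes the value 1 at $q^3-q+q^2$ points, and each value other than $0,1$ at $q^3-q$ points.

Suppose $B\subseteq F$ satisfies $1\in B$ and $1\notin B+B+B$. Then $0\notin B$. By (1), $\phi_v^{-1}(B)$ is triangle-free, and its size is $|B|(q^3-q)+q^2$.

If $p=3$, take $B=L^{-1}(1)$, where $L:F\to\mathbb F_3$ is linear with $L(1)=1$. Then $|B|=q/3$, as required.

If $p\ge5$, fix an $\mathbb F_p$-basis of $F$ and define $B_0$ as follows.

- If $p=3k-1$, let $B_0$ consist of the elements whose first coordinate lies in $\{k,\dots,2k-1\}$. (This set appears in [MP], where it is credited to Csajbók and to Bishnoi and Potukuchi.) Then $|B_0|=\mu q$.
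- If $p=3k+1$, let $B_0$ consist of the elements whose first nonzero coordinate lies in $\{1,\dots,k\}$. Then $|B_0|=(q-1)/3$.

In both cases $0\notin B_0+B_0+B_0$. Multiply $B_0$ by a scalar so that $2/3\in B_0$, and put $B=B_0+1/3$. This settles the case $p=3k-1$.

For $p=3k+1$, it shows that $\alpha(q)\ge n/3$. By averaging over $G$, the level set $\phi_v^{-1}(1/3)$ then contains a triangle-free set $S'$ of size at least $(q^3-q)/3$. Three elements of $B_0\cup\{0\}$ sum to zero only if all are zero. Hence $\phi_v^{-1}(B)\cup S'$ is triangle-free, and it has the required size. ∎

### 5.2 A parity configuration

The next lemma is in the spirit of the $\mathbb Z_2$-valued Kochen–Specker theorem of Voráček and Navara [VN] for $\mathbb R^3$. The use of symmetries to cancel the points on a line is adapted from the proof of Gleason's theorem in [CKM].

**Lemma 8.** For all sufficiently large odd $q$, there are distinct points $Q_1,Q_2,R\in X$ with the following properties.

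1. In $\mathbb F_2[X]$, the element $Q_1+Q_2+R$ is a sum of at most 21 triangles.
2. $R$ is neither on the line $\ell=Q_1Q_2$ nor equal to $\ell^\perp$.

*Proof.* We use the form $\sum x_i\bar y_i$ and a parameter $\xi\in F^*$, chosen below. Put $\eta=1/(2\xi)$, and assume $\xi,\eta\ne\pm1$.

*A pentagon.* Choose $x,y\in K$ with $N(x)=2(\xi-1)$ and $N(y)=2(\eta-1)$. Define the vectors
$$\begin{aligned}
&p_0=(x,\,y,\,1),\qquad p_1=(\eta x,\,y,\,1),\qquad p_2=(\eta x,\,(\eta+\tfrac12)y,\,1),\\
&p_3=((\xi+\tfrac12)x,\,\xi y,\,1),\qquad p_4=(x,\,\xi y,\,1),\\
&v=\bigl((1+\eta)x,\ (1+\xi)y,\ \xi+\eta+\tfrac12\bigr).
\end{aligned}$$
Using $\xi\eta=1/2$, one checks that $p_i\perp p_{i+1}$ for indices modulo 5, and that $v\perp p_2,p_3$. The values of $\langle p_i,p_i\rangle$ for $i=0,1,2$ are
$$-2(\xi-1)(\eta-1),\qquad2\eta(\xi-1)(\eta-1),\qquad2\eta^2(\eta-1)(1-\xi^2).$$
The values for $i=4,3$ follow by exchanging $\xi$ and $\eta$. All are nonzero, so each pair $[p_i],[p_{i+1}]$ lies in a triangle.

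For the pair $p_2,p_3$, the third vertex is $Q=[v]$. Each other consecutive pair differs only in the first coordinate or only in the second. So its third vertex lies on the line $x_1=0$ or on the line $x_2=0$. Thus the sum of the five triangles in $\mathbb F_2[X]$ is $Q$ plus four points on these two lines.

Let $\rho_1=\operatorname{diag}(\theta_1,1,1)$ and $\rho_2=\operatorname{diag}(1,\theta_2,1)$, where $N(\theta_i)=1$. These isometries commute, and $\rho_i$ fixes the line $x_i=0$ pointwise. Applying $(1+\rho_1)(1+\rho_2)$ shows that
$$Q+\rho_1Q+\rho_2Q+\rho_1\rho_2Q\quad\text{is a sum of 20 triangles.} \tag{8}$$

*Making $Q$ and $\rho_1\rho_2Q$ orthogonal.* The coordinates of $v$ have norms
$$A=2\xi-3\eta-2\eta^2,\qquad B=2\eta-3\xi-2\xi^2,\qquad C=(\xi+\eta+\tfrac12)^2 .$$
Here $A,B\ne0$, and $\Sigma:=A+B+C=(1-\xi^2)(1-\eta^2)\neq0$. Also $A-B=(\xi-\eta)(5+2\xi+2\eta)$. After excluding a bounded number of values of $\xi$, we have $C\ne0$ and $A\ne B$. Further,
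$$\begin{aligned}
A-B-C&=(\xi-1)(1+\eta)(\xi+3\eta+\tfrac92),\\
B-A-C&=(\eta-1)(1+\xi)(3\xi+\eta+\tfrac92),\\
C-A-B&=(\xi+\eta-\tfrac12)(3\xi+3\eta+\tfrac72).
\end{aligned}$$
Put $\tau=(B^2-A^2-C^2)/(AC)$. Then
$$(AC)^2(\tau^2-4)=\Sigma(A-B-C)(B-A-C)(C-A-B)=\frac{\Sigma^2}{(2\xi)^4}\,f_1f_2f_3f_4,$$
where
$$f_1=2\xi^2+9\xi+3,\quad f_2=6\xi^2+9\xi+1,\quad f_3=2\xi^2-\xi+1,\quad f_4=6\xi^2+7\xi+3 .$$

The discriminants of $f_1,f_3,f_4$ are $57,-7,-23$. The resultants of the pairs $12,13,14,23,24,34$ are $-392,256,384,256,384,200$. So $f_1f_2f_3f_4$ has a simple root in every odd characteristic: use $f_1$ if $p=5$, $f_4$ if $p=7$, and $f_3$ otherwise.

Let $\chi$ be the quadratic character of $F$. Weil's bound [LN, Theorem 5.41] states that $|\sum_{\xi\in F}\chi(f(\xi))|\le(\deg f-1)\sqrt q$ if $f$ is not a constant times a square. So for large $q$ we can choose an admissible $\xi$ for which $\tau^2-4$ is a nonsquare.

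Let $\theta_1\in K\setminus F$ be a root of $T^2-\tau T+1$, so that $N(\theta_1)=1$. Put $\theta_2=-(\theta_1A+C)/B$. Then $\theta_2\notin F$, and $N(\theta_2)=(A^2+C^2+\tau AC)/B^2=1$. Moreover,
$$\langle\rho_1\rho_2v,v\rangle=\theta_1A+\theta_2B+C=0 .$$
Let $R$ complete $Q,\rho_1\rho_2Q$ to a triangle, and put $Q_i=\rho_iQ$. Adding this triangle to (8) proves part 1.

*Position of $R$.* The vectors $v,\rho_1v,\rho_2v$ are linearly independent. So $Q_1\neq Q_2$ and $Q\notin\ell$. Since $Q\in R^\perp$, we have $R\ne\ell^\perp$.

If $R\in\ell$, some nonzero combination of $\rho_1v$ and $\rho_2v$ is orthogonal to both $v$ and $\rho_1\rho_2v$. The determinant of the four inner products would then vanish. But that determinant is
$$N(\theta_1A+B+C)-N(A+\theta_2B+C)=B^2N(1-\theta_2)-A^2N(1-\theta_1).$$
We have $N(1-\theta_1)=2-\tau=\Sigma(A+C-B)/(AC)$, and symmetrically $N(1-\theta_2)=\Sigma(B+C-A)/(BC)$. So the determinant equals $\Sigma^2(B-A)/C\ne0$. ∎

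### 5.3 Mixing

Put $\Gamma=PGU_3(q)$. The following is the usual trace and multiplicity argument, as in [Go].

**Lemma 9.** Let $f:X\to[-1,1]$ have mean zero, and let $P\ne P'$ be points of $X$. Then
$$\mathbb E_{\gamma\in\Gamma}\,f(\gamma P)f(\gamma P')=O(q^{-1/2}).$$

*Proof.* The orbit of $(P,P')$ is a regular digraph on $X$, say of valency $k$. Let $T$ be its adjacency matrix divided by $k$. The expectation equals $f^TTf/n$.

If $P\perp P'$, then $k=q^2-q$, and the eigenvalues of $M$ give the bound $q/k$.

Otherwise write $P=[v]$ and $P'=[v+x]$ with $0\ne x\perp v$. By Witt's theorem, the stabilizer of $v$ is transitive on the nonzero vectors of $v^\perp$ of any given length. So $k\ge q^3-q$.

Each eigenspace of $T^TT$ in $\mathbf 1^\perp$ is a $G$-module with no nonzero fixed vector. Every nontrivial complex representation of $G$ has degree at least $q^2-q$ [LS]. Since $\operatorname{tr}(T^TT)=n/k$, each eigenvalue of $T^TT$ on $\mathbf 1^\perp$ is at most $n/(k(q^2-q))=O(1/q)$. ∎

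### 5.4 Proof of Theorem B

Proposition 7 and Lemma 2(3) give
$$\mu(q^4-q^2)+q^2\le\alpha(q)\le\alpha^*(q)\le(q^4+q)/2 .$$
With Theorem C, this proves the explicit bounds.

Now let $q$ be large. Let $S$ be a largest triangle-free set, and put $\rho=|S|/n$. Then $1/3\le\rho\le1/2+O(1/q)$. There are $nr/3$ triangles, so by Lemma 2(1) the proportion $\varepsilon$ of them lying in $\partial S$ satisfies
$$\varepsilon\le3\rho(1-2\rho)+O(1/q). \tag{9}$$

Take $Q_1,Q_2,R$ and $\ell$ from Lemma 8, and choose $\gamma\in\Gamma$ uniformly at random. Let $\pi$ be the probability that $S$ contains an odd number of the points $\gamma Q_1,\gamma Q_2,\gamma R$. In that event, the image of one of the 21 triangles lies in $\partial S$. Therefore
$$\pi\le21\varepsilon. \tag{10}$$

Let $W$ be the pointwise stabilizer of $\ell$ in $\Gamma$. It consists of $q+1$ homologies or $q$ elations, with centre $\ell^\perp$. By Lemma 8(2), the points $wR$ for $w\in W$ are distinct. Put
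$$Y(\gamma)=\mathbb E_{w\in W}\,1_S(\gamma wR).$$
Applying Lemma 9 to $1_S-\rho$ gives
$$\mathbb E\,(Y-\rho)^2\le1/q+O(q^{-1/2}).$$

Replacing $\gamma$ by $\gamma w$, with $w\in W$ uniformly random, does not change its distribution and does not move $\gamma Q_1$ or $\gamma Q_2$. For fixed $\gamma$, the probability of an odd count is then either $Y(\gamma)$ or $1-Y(\gamma)$. Hence
$$\pi\ge\mathbb E\min(Y,1-Y)\ge\min(\rho,1-\rho)-\mathbb E|Y-\rho|\ge\rho-O(q^{-1/4}).$$

Combining this with (9) and (10) gives $\rho\le63\rho(1-2\rho)+O(q^{-1/4})$. Since $\rho\ge1/3$, it follows that
$$\rho\le\tfrac{31}{63}+O(q^{-1/4}).$$
This is the stated bound on $\alpha(q)$. Finally, $\alpha^*(q)\le\alpha(q)+q^3+1$, so Theorem C gives
$$\sigma(G)-s_q\ge\tfrac{32}{63}q^4-O(q^{15/4}).\qquad∎$$

## References

[CKM] R. Cooke, M. Keane, W. Moran, *An elementary proof of Gleason's theorem*, Math. Proc. Cambridge Philos. Soc. 98 (1985), 117–128.

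[E] M. Epstein, *On the covering number of $U_3(q)$*, arXiv:2105.08183.

[GKS] M. Garonzi, L.-C. Kappe, E. Swartz, *On integers that are covering numbers of groups*, arXiv:1805.09047.

[Gl] A. M. Gleason, *Measures on the closed subspaces of a Hilbert space*, J. Math. Mech. 6 (1957), 885–893.

[Go] W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. 17 (2008), 363–387.

[H] R. W. Hartley, *Determination of the ternary collineation groups whose coefficients lie in the $GF(2^n)$*, Ann. of Math. 27 (1925), 140–158.

[LN] R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.

[LS] V. Landazuri, G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.

[LT] J. Loucks, C. Timmons, *Triangle-free induced subgraphs of polarity graphs*, arXiv:1703.06347.

[M] H. H. Mitchell, *Determination of the ordinary and modular ternary linear groups*, Trans. Amer. Math. Soc. 12 (1911), 207–242.

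[MP] S. Mattheus, F. Pavese, *Triangle-free induced subgraphs of the unitary polarity graph*, European J. Combin. 72 (2018); arXiv:1710.09131.

[SS] M. Sipser, D. A. Spielman, *Expander codes*, IEEE Trans. Inform. Theory 42 (1996), 1710–1722.

[VN] V. Voráček, M. Navara, *Generalised Kochen–Specker theorem in three dimensions*, Found. Phys. 51 (2021).
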